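# OPTIMAL HYPERCONTRACTIVITY FOR RIGHT-ANGLED ARTIN GROUPS, WITH SHARP BOUNDS FOR ALL COXETER GROUPS

Claude

*Autonomous unpublished manuscript*

The word length of a right-angled Artin group, or of a Coxeter group, generates a Markov semigroup on the group von Neumann algebra. For every right-angled Artin group, and more generally for every graph product of infinite or even cyclic groups, we prove that this semigroup contracts $L^p$ into $L^q$ exactly from Nelson's time on, for all $1<p\le q<\infty$. For every Coxeter group we reach the same conclusion when $p\le 3/2$ or $p=2$, and $q\ge 3$ or $q=2$; for the other exponents we determine the optimal time to within four percent. The proofs split the Dirichlet form into divided differences which lower the degree of polynomials.

## 1. Introduction.

1.1. *Defining the Poisson semigroups.* Let $G$ be a nontrivial group with a finite symmetric set of generators and word length $|\cdot|$. We call *polynomials* the finite sums $u=\sum_g\hat u(g)g\in\mathbb C[G]$. The *degree* of $u$ is the largest $|g|$ with $\hat u(g)\neq0$. The von Neumann algebra $\mathcal L(G)$ carries the trace $\tau(u)=\hat u(e)$, the norms $\|u\|_p=\tau(|u|^p)^{1/p}$, where $|u|^2=u^*u$, and the scalar product $\langle u,u'\rangle=\tau(u^*u')$. We set

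$$
Nu=\sum_g|g|\,\hat u(g)g,\qquad P_t=e^{-tN},\qquad \mathcal E(u)=\sum_g|g|\,|\hat u(g)|^2 .
$$

All the lengths considered below are conditionally negative. By Schoenberg's theorem, the *Poisson semigroup* $(P_t)$ then extends to unital, completely positive, trace preserving maps of $\mathcal L(G)$.

For $1<p\le q<\infty$, let $t_{p,q}$ be the infimum of the times $t$ at which $\|P_t\|_{L^p\to L^q}\le1$. It is never smaller than Nelson's time

$$
T(p,q)=\frac12\log\frac{q-1}{p-1}.
$$

1.2. *On the hypercontractivity problem.* Junge, Palazuelos, Parcet and Perrin [9] posed the problem of deciding when

$$
t_{p,q}=T(p,q), \tag{1}
$$

and showed that triangles in the Cayley graph are an obstruction.

Equality (1) is due to Bonami [4] for $\mathbb Z_2$ and to Weissler [14] for $\mathbb Z$. For $\mathbb Z_n$, $n\ge4$, see [16, 17]. Free products of copies of $\mathbb Z_2$ were treated in [10]. More generally, the algebras of right-angled Coxeter groups are mixed $q$-Gaussian algebras, to which Biane's method applies [3, 11].

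For free groups, after partial results in [9, 10, 13], (1) was proved by Xie and Zhang [15], who obtain further examples from a criterion on third moments. Other proofs and examples are due to Yao [18, 19]. Since no general tensorization theorem is available for two noncommutative factors, these results do not formally imply (1) even for $\mathbb F_2\times\mathbb F_2$. We know of no earlier proof for general right-angled Artin groups.

For Coxeter groups which are not right-angled, [9, Theorem A2] gives (1), with computer assistance, for $p=2$, $q$ an even integer, and the triangle groups whose three exponents are at least 8. For arbitrary Coxeter groups, [9, Theorem B] gives $t_{p,q}\le\beta\,T(p,q)$, where $\beta$ depends on the growth of the group.

1.3. *Main results in this paper.* We prove the following two statements.

(a) *Let $G$ be a graph product of cyclic groups of infinite or even order, for instance a right-angled Artin group. Then (1) holds for all $1<p\le q<\infty$* (Theorem 2). With $\operatorname{Ent}(\rho)=\tau(\rho\log\rho)-\tau(\rho)\log\tau(\rho)$, this comes from the sharp logarithmic Sobolev inequality

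$$
\operatorname{Ent}(|u|^2)\le 2\,\mathcal E(u). \tag{2}
$$

(b) *Let $G$ be any finitely generated Coxeter group. Then (1) holds for $p\in(1,3/2]\cup\{2\}$ and $q\in\{2\}\cup[3,\infty)$, and $t_{p,q}\le1.04\,T(p,q)$ for all exponents* (Theorem 3). The same is true for surface groups and for groups with a median Cayley graph.

Statement (a) solves the problem completely for its class of groups. In (b), we have not been able to remove the factor $1.04$ for the remaining exponents.

The method comes from the proof by Gallardo and Yor [7] of the chaotic representation property of Dunkl processes. They split the jumps of the process into orthogonal parts, one for each reflection. The integrand attached to a reflection is a divided difference, so it lowers the degree of a polynomial, and an induction on the degree concludes the argument.

We apply this scheme to the entropy. For $G=\mathbb Z$, the reflections are the maps $z\mapsto\zeta/z$ of the unit circle, and the divided differences are

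$$
\frac{u(z)-u(\zeta/z)}{z-\zeta/z}. \tag{3}
$$

Two further ingredients are needed when $G$ is not abelian. First, the analogue of (3) takes its values in the algebra of a larger group, so the induction has to run over all the groups of the class at once. Second, the chain rule produces a left and a right multiplication, and one entropy must control both (Lemma 2.2).

The remaining sections are the following.

Section 2. Basic properties of the Poisson semigroups.

Section 3. The decomposition of the Dirichlet form and a chain rule.

Section 4. The optimal time for graph products.

Section 5. The case of Coxeter groups.

## 2. Basic properties of the Poisson semigroups.

2.1. *Reduction to self-adjoint elements.* We equip $M_2(\mathcal L(G))$ with its normalized trace, still written $\tau$. Linear maps defined on $\mathbb C[G]$ or $\mathcal L(G)$ act on matrices entry by entry. To a polynomial $u$ we associate

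$$
u_t=P_tu,\qquad U_t=\begin{pmatrix}0&u_t\\ u_t^*&0\end{pmatrix},\qquad U_t^2=\begin{pmatrix}u_tu_t^*&0\\0&u_t^*u_t\end{pmatrix}. \tag{4}
$$

The matrix $U_t$ is self-adjoint, $\frac{d}{dt}U_t=-NU_t$, and $U_t^2$ has the same distribution as $|u_t|^2$. As $t\to\infty$, $U_t^2$ converges in norm to the scalar $|\hat u(e)|^2$.

Let $U$ be a self-adjoint element of $\mathcal L(G)$ or of $M_2(\mathcal L(G))$, with spectral measure $E$. The formula $\mu_t(A\times B)=\tau(E(A)P_tE(B))$ defines a symmetric probability measure on $\mathbb R^2$, both of whose marginals are the distribution of $U$. Hence, for real continuous $f$ and $h$,

$$
\tau\big(f(U)\,(1-P_t)h(U)\big)=\frac12\int\big(f(x)-f(y)\big)\big(h(x)-h(y)\big)\,d\mu_t(x,y). \tag{5}
$$

2.2. *Gross's argument.* The next result is classical [8, 9]. We include the proof in order to fix the constants.

PROPOSITION 2.1. *One always has $t_{p,q}\ge T(p,q)$. If $\operatorname{Ent}(|u|^2)\le C\,\mathcal E(u)$ for all polynomials $u$, then $\|P_t\|_{L^p\to L^q}\le1$ for $t\ge\frac C2T(p,q)$.*

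PROOF. Let $s$ be a generator and $h=s+s^{-1}$. Then $P_th=e^{-t}h$ and $\|1+\delta h\|_r=1+\frac{r-1}2\delta^2\|h\|_2^2+o(\delta^2)$. This gives the first assertion.

For the second, recall that $\operatorname{Ent}(|x|^2)$ is the supremum of $\tau(|x|^2h)$ over bounded self-adjoint $h$ with $\tau(e^h)\le1$. It is therefore lower semicontinuous for the $L^2$ norm. Truncating Fourier series, we extend the hypothesis to all $x\in\mathcal L(G)$.

By [9, Lemma 1.1], the norm of $P_t$ may be computed on positive elements. By density, it is enough to consider a positive invertible polynomial $u$. For $x,y>0$ and $r>1$,

$$
(x^{r/2}-y^{r/2})^2\le\frac{r^2}{4(r-1)}(x-y)(x^{r-1}-y^{r-1}).
$$

Inserting this in (5), dividing by the time and letting it tend to $0$, we obtain

$$
\operatorname{Ent}(u^r)\le C\,\mathcal E(u^{r/2})\le\frac{Cr^2}{4(r-1)}\,\tau(u^{r-1}Nu).
$$

The same holds for $u_t$. With $r=r(t)=1+(p-1)e^{4t/C}$, it follows that

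$$
\tau(u_t^r)\,\frac d{dt}\log\|u_t\|_{r}=\frac{r'}{r^2}\operatorname{Ent}(u_t^r)-\tau(u_t^{r-1}Nu_t)\le0 .
$$

Thus $\|u_t\|_{r(t)}\le\|u\|_p$. $\square$

2.3. *A two-sided entropy inequality.* Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We write $L_a$ and $R_b$ for the left and right multiplications on $L^2(\mathcal M)$.

The next lemma is an entropic relative of the estimates behind the convexity inequalities of Ball, Carlen and Lieb [1] and of Ricard and Xu [13]. Its proof uses the variational treatment of resolvents found in Kosaki's formula for the relative entropy [12].

LEMMA 2.2. *Let $a,b\in\mathcal M$ be positive and invertible, with $\tau(a)=\tau(b)=1$. For every $\psi\in\mathcal M$,*

$$
\Big\langle\psi,\ \log\Big(\frac{L_a+R_b}2\Big)\psi\Big\rangle\le\operatorname{Ent}(|\psi|^2). \tag{6}
$$

PROOF. We may assume $\|\psi\|_2=1$. Put $X=(L_a+R_b)/2$, $\rho=\psi^*\psi$ and $\rho'=\psi\psi^*$. For $r>0$, let $\varphi_r=\psi(\rho+r)^{-1}$. Since $X+r$ is positive and invertible,

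$$
\begin{aligned}
\langle\psi,(X+r)^{-1}\psi\rangle
&\ge2\operatorname{Re}\langle\varphi_r,\psi\rangle-\langle\varphi_r,(X+r)\varphi_r\rangle\\
&=\tau\Big(\frac{\rho}{\rho+r}\Big)+\tau\Big(\frac{\rho^2}{(\rho+r)^2}\Big)-\langle\varphi_r,X\varphi_r\rangle .
\end{aligned}
$$

We have $\varphi_r^*\varphi_r=\rho(\rho+r)^{-2}$ and $\varphi_r\varphi_r^*=\rho'(\rho'+r)^{-2}$. As $\int_0^\infty x(x+r)^{-2}dr\le1$ for all $x\geq 0$,

$$
\int_0^\infty\langle\varphi_r,X\varphi_r\rangle\,dr=\frac12\int_0^\infty\big(\tau(a\varphi_r\varphi_r^*)+\tau(b\varphi_r^*\varphi_r)\big)\,dr\le1 .
$$

Moreover $\int_0^\infty\tau(\rho^2(\rho+r)^{-2})\,dr=\tau(\rho)=1$. The formula $\log x=\int_0^\infty\big((1+r)^{-1}-(x+r)^{-1}\big)dr$ now gives

$$
\langle\psi,(\log X)\psi\rangle\le\int_0^\infty\tau\Big(\frac\rho{1+r}-\frac\rho{\rho+r}\Big)dr-1+1=\tau(\rho\log\rho).\qquad\square
$$

## 3. The decomposition of the Dirichlet form and a chain rule.

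3.1. *Graph products and their doubles.* Consider a finite simple graph with vertex set $V$, together with labels $m_v\in\{1,2,\dots,\infty\}$. The associated group $G$ has generators $s_v$, $v\in V$, and relations

$$
s_v^{2m_v}=e\quad(m_v<\infty),\qquad s_vs_w=s_ws_v\quad(v,w\text{ adjacent}).
$$

The length is taken with respect to the $s_v^{\pm1}$. We denote by $\mathcal C$ the class of all these groups. Right-angled Artin groups correspond to $m_v\equiv\infty$.

Fix $G\in\mathcal C$ and $v\in V$, and write $s=s_v$ and $m=m_v$. Congruence modulo $\infty$ will mean equality. The *star* of $v$ consists of $v$ and its neighbours. We use the following objects:

- the subgroup $K$ generated by the $s_w$ with $w$ in the star, in which $s$ is central;
- the retraction $r_K:G\to K$ which sends the other generators to $e$;
- the homomorphism $\kappa$ which gives the sum of the exponents of $s$ in a word, modulo $2m$;
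- the involutive automorphism $g\mapsto\bar g$ which inverts $s$ and fixes the other generators.

For $c\in K$ we have $\bar c=s^{-2\kappa(c)}c$. Hence

$$
c\in K\ \text{ and }\ \kappa(c)\equiv0\pmod m\quad\Longrightarrow\quad\bar c=c. \tag{7}
$$

Now glue two copies of the labelled graph along the star of $v$. This doubling is familiar in the theory of right-angled Artin groups; see [2]. The new graph has vertices $w^+$ and $w^-$ for $w\in V$, with $w^+=w^-$ exactly when $w$ is in the star. Its edges are those of the two copies. Let $G_v\in\mathcal C$ be its group, and define $\iota^\pm:G\to G_v$ by $\iota^\pm(s_w)=s_{w^\pm}$. We still write $s$ for $\iota^\pm(s)$.

The maps $\iota^\pm$ do not increase lengths. They are injective, because the folding map $s_{w^\pm}\mapsto s_w$ is a left inverse of both. Moreover,

$$
\iota^+(c)=\iota^-(d)\quad\Longrightarrow\quad c=d\in K. \tag{8}
$$

Indeed, folding gives $c=d$, and killing the $s_{w^-}$ with $w$ outside the star gives $c=r_K(d)$.

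3.2. *The divided differences.* Let $Z_v=\{\zeta\in\mathbb C:\zeta^m=-1\}$ if $m<\infty$, and let $Z_v$ be the unit circle if $m=\infty$. For the uniform probability $d\zeta$ on $Z_v$,

$$
\int_{Z_v}\zeta^j\,d\zeta=0\qquad\text{unless }j\equiv0\pmod m. \tag{9}
$$

For $\zeta\in Z_v$, the formulas

$$
\pi^+(g)=\iota^+(g),\qquad\pi^-(g)=\zeta^{\kappa(g)}\iota^-(\bar g)
$$

define two unital, trace preserving $*$-homomorphisms from $\mathbb C[G]$ to $\mathbb C[G_v]$. We omit their dependence on $v$ and $\zeta$ from the notation.

PROPOSITION 3.1. *There is a linear map $\partial=\partial_{v,\zeta}:\mathbb C[G]\to\mathbb C[G_v]$ such that*

$$
\partial(xy)=\pi^+(x)\,\partial y+(\partial x)\,\pi^-(y), \tag{10}
$$

*with $\partial s=1$, $\partial(s^{-1})=-\zeta^{-1}$, and $\partial(s_w^{\pm1})=0$ for $w\ne v$.*

PROOF. Consider the following invertible matrices over $\mathbb C[G_v]$:

$$
\Pi(s)=\begin{pmatrix}s&1\\0&\zeta s^{-1}\end{pmatrix},\qquad
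\Pi(s_w)=\begin{pmatrix}s_{w^+}&0\\0&s_{w^-}\end{pmatrix}\quad(w\ne v).
$$

They clearly satisfy the relations of $G$ which do not involve $s$. If $w$ is adjacent to $v$, then $s_{w^+}=s_{w^-}$ commutes with $s$, so $\Pi(s_w)$ commutes with $\Pi(s)$.

If $m<\infty$, the diagonal entries of $\Pi(s)^{2m}$ equal $1$, and its upper right entry is $\sum_{j=0}^{2m-1}\zeta^js^{2m-1-2j}$. The terms of indices $j$ and $j+m$ cancel, because $\zeta^m=-1$.

Thus $\Pi$ extends to a homomorphism on $\mathbb C[G]$, with diagonal entries $\pi^+$ and $\pi^-$. Its upper right entry is the required map. $\square$

For $G=\mathbb Z$, this map is exactly (3). The next theorem plays the part of Theorem 1 and Corollary 4.2 of [7].

THEOREM 1. *Let $G\in\mathcal C$, and let $u\in\mathbb C[G]$ have degree at most $n$, where $n\geq1$. Then every $\partial_{v,\zeta}u$ has degree at most $n-1$, and*

$$
\sum_{v\in V}\int_{Z_v}\|\partial_{v,\zeta}u\|_2^2\,d\zeta=\mathcal E(u), \tag{11}
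$$

$$
\sum_{v\in V}\int_{Z_v}\mathcal E(\partial_{v,\zeta}u)\,d\zeta\le\sum_g|g|\,(|g|-1)\,|\hat u(g)|^2. \tag{12}
$$

*The degree and the form $\mathcal E$ of $\partial_{v,\zeta}u$ are computed in $G_v$.*

PROOF. (i) (the expansion): Choose once and for all a shortest word $x_1\cdots x_{|g|}$ for each $g\in G$. Fix $v$, and let $I_v(g)$ be the set of indices $i$ with $x_i\in\{s,s^{-1}\}$. For such an $i$, put $y_i=x_1\cdots x_{i-1}$ and $z_i=x_{i+1}\cdots x_{|g|}$. By (10),

$$
\partial_{v,\zeta}\,g=\sum_{i\in I_v(g)}\xi_{g,i}(\zeta),\qquad\xi_{g,i}=\pi^+(y_i)\,(\partial x_i)\,\pi^-(z_i).
$$

Each $\xi_{g,i}$ is a function of $\zeta$ of modulus one, multiplied by a fixed element of $G_v$ of length at most $|g|-1$. This proves the assertion on degrees.

Put $(a_i,b_i)=(y_i,z_i)$ if $x_i=s$, and $(a_i,b_i)=(y_is^{-1},s^{-1}z_i)$ otherwise. Since $\pi^+(s^{-1})\pi^-(s^{-1})=\zeta^{-1}$, in both cases

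$$
g=a_i\,s\,b_i,\qquad\xi_{g,i}=\pm\,\zeta^{\kappa(b_i)}\,\iota^+(a_i)\,\iota^-(\bar b_i). \tag{13}
$$

(ii) (orthogonality): We claim that the $\xi_{g,i}$, for $g\in G$ and $i\in I_v(g)$, are orthonormal in $L^2(Z_v;\ell^2(G_v))$. Suppose that $\xi_{g,i}$ and $\xi_{g',i'}$ are not orthogonal, and let $(a,b)$ and $(a',b')$ be the corresponding pairs. By (9) and (13),

$$
\kappa(b)\equiv\kappa(b')\pmod m,\qquad\iota^+(a^{-1}a')=\iota^-\big(\overline{bb'^{-1}}\big).
$$

By (8), the element $c=a^{-1}a'$ lies in $K$ and $\bar c=bb'^{-1}$. In particular

$$
\kappa(c)\equiv0\pmod m, \tag{14}
$$

so $\bar c=c$ by (7). As $s$ is central in $K$,

$$
g'=a'sb'=a\,c\,s\,c^{-1}b=asb=g .
$$

It remains to exclude, say, $i<i'$. Consider the subword $\omega=x_i\cdots x_{i'}$, which is itself a shortest word. The element $c$ is obtained from $\omega$ by deleting the first letter if that letter is not $s$, and deleting the last letter if that letter is $s$. So $\omega$ represents an element of $K$. All its letters come from the star, since otherwise $r_K$ would shorten it.

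Let $k\ge2$ be the number of letters of $\omega$ which belong to $\{s,s^{-1}\}$. Because $s$ is central in $K$ and $\omega$ is shortest, these letters are all equal and $k\le m$. Exactly one of them is deleted to form $c$. Hence $\kappa(c)=\pm(k-1)$ with $1\le k-1<m$, which contradicts (14).

(iii) (conclusion): We have $\partial_{v,\zeta}u=\sum_g\sum_{i\in I_v(g)}\hat u(g)\,\xi_{g,i}$ and $\sum_v\operatorname{card}I_v(g)=|g|$. Orthonormality gives (11). Each $\xi_{g,i}$ is an eigenvector of the operator $N$ of $G_v$, with eigenvalue at most $|g|-1$, and this gives (12). $\square$

REMARK. By (10), the map $g\mapsto\big((\partial_{v,\zeta}g)\,\pi^-(g)^{-1}\big)_{v,\zeta}$ is a cocycle for the unitary representation $x\mapsto\pi^+(g)\,x\,\pi^-(g)^{-1}$. By (11), its squared norm is $|g|$. So the length of every $G\in\mathcal C$ is conditionally negative, and Section 2 applies.

For a real $C^1$ function $F$, put

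$$
F^{[1]}(x,y)=\int_0^1F'(\theta x+(1-\theta)y)\,d\theta .
$$

Theorem 1 yields the usual chain rule for derivations (compare [6]) in the following form.

COROLLARY 3.2 (A chain rule). *For every self-adjoint $U\in M_2(\mathbb C[G])$,*

$$
\tau\big(F(U)\,NU\big)=\sum_{v\in V}\int_{Z_v}\big\langle\partial U,\ F^{[1]}\big(L_{\pi^+(U)},R_{\pi^-(U)}\big)\,\partial U\big\rangle\,d\zeta . \tag{15}
$$

PROOF. Polarizing (11) gives $\langle NU,U^k\rangle=\sum_v\int\langle\partial U,\partial(U^k)\rangle\,d\zeta$. By (10),

$$
\partial(U^k)=\sum_{j=0}^{k-1}\pi^+(U)^j\,(\partial U)\,\pi^-(U)^{k-1-j}.
$$

This proves (15) when $F$ is a polynomial function. The operators $L_{\pi^+(U)}$ and $R_{\pi^-(U)}$ are self-adjoint, commute, and are bounded uniformly in $v$ and $\zeta$. The general case follows by approximating $F$ in $C^1$ on a compact interval. $\square$

## 4. The optimal time for graph products.

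4.1. *A recursive bound for the entropy.* We first compare the entropy of a polynomial with those of its divided differences.

PROPOSITION 4.1. *Let $G\in\mathcal C$. For $x\in\mathbb C[G]$, put*

$$
\mathcal D(x)=\sum_{v\in V}\int_{Z_v}\operatorname{Ent}\big(|\partial_{v,\zeta}x|^2\big)\,d\zeta .
$$

*Then, for every polynomial $u$,*

$$
\operatorname{Ent}(|u|^2)\le\int_0^\infty\big(4\,\mathcal E(u_t)+\mathcal D(u_t)+\mathcal D(u_t^*)\big)\,dt. \tag{16}
$$

PROOF. Let $\varepsilon>0$. With the notation (4), put $H(t)=\operatorname{Ent}(U_t^2+\varepsilon)$. Then $H(0)=\operatorname{Ent}(|u|^2+\varepsilon)$, and $H(t)\to0$ as $t\to\infty$.

Fix $t$ and set $\gamma=\|u_t\|_2^2+\varepsilon$. Differentiation under the trace gives

$$
-H'(t)=2\,\tau\big(F(U_t)\,NU_t\big),\qquad F(x)=x\log\frac{x^2+\varepsilon}\gamma .
$$

We have $F'(x)\le2+\log((x^2+\varepsilon)/\gamma)$. By the concavity of the logarithm and the convexity of the square,

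$$
F^{[1]}(x,y)\le2+\log\Big(\frac12\cdot\frac{x^2+\varepsilon}\gamma+\frac12\cdot\frac{y^2+\varepsilon}\gamma\Big).
$$

Let $A=(\pi^+(U_t)^2+\varepsilon)/\gamma$ and $B=(\pi^-(U_t)^2+\varepsilon)/\gamma$. From (15), (11) and the equality $\mathcal E(u_t^*)=\mathcal E(u_t)$, we obtain

$$
-H'(t)\le4\,\mathcal E(u_t)+2\sum_v\int_{Z_v}\Big\langle\partial U_t,\ \log\Big(\frac{L_A+R_B}2\Big)\partial U_t\Big\rangle\,d\zeta . \tag{17}
$$

By (4), $A=\operatorname{diag}(A_1,A_2)$ and $B=\operatorname{diag}(B_1,B_2)$, where the four entries are positive invertible elements of $\mathcal L(G_v)$ of trace one. The operator $L_A+R_B$ therefore acts on each matrix entry separately. Since the trace on $M_2$ is normalized, twice the scalar product in (17) equals

$$
\Big\langle\partial u_t,\ \log\Big(\frac{L_{A_1}+R_{B_2}}2\Big)\partial u_t\Big\rangle
+\Big\langle\partial(u_t^*),\ \log\Big(\frac{L_{A_2}+R_{B_1}}2\Big)\partial(u_t^*)\Big\rangle .
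$$

Lemma 2.2 bounds this by $\operatorname{Ent}(|\partial u_t|^2)+\operatorname{Ent}(|\partial(u_t^*)|^2)$. Integrating (17) in $t$ and letting $\varepsilon\to0$ gives (16). $\square$

4.2. *The induction on the degree.* We can now prove statement (a) of the Introduction.

THEOREM 2. *For every $G\in\mathcal C$, inequality (2) holds for all polynomials $u$. Consequently, for $1<p\le q<\infty$,*

$$
\|P_t\|_{L^p(\mathcal L(G))\to L^q(\mathcal L(G))}\le1\quad\Longleftrightarrow\quad t\ge\frac12\log\frac{q-1}{p-1}.
$$

PROOF. We show by induction on $n$ that (2) holds for every group of $\mathcal C$ and every polynomial of degree at most $n$. For $n=0$ both sides vanish.

Let $n\ge1$, let $G\in\mathcal C$, and let $u$ have degree at most $n$. So do $u_t$ and $u_t^*$. By Theorem 1, their divided differences are polynomials of degree at most $n-1$ on the groups $G_v$, which belong to $\mathcal C$. The induction hypothesis and (12) show that each of $\mathcal D(u_t)$ and $\mathcal D(u_t^*)$ is at most

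$$
2\sum_g|g|\,(|g|-1)\,e^{-2t|g|}\,|\hat u(g)|^2 .
$$

Proposition 4.1 then gives

$$
\operatorname{Ent}(|u|^2)\le\int_0^\infty4\sum_g|g|^2e^{-2t|g|}\,|\hat u(g)|^2\,dt=2\sum_g|g|\,|\hat u(g)|^2 .
$$

This completes the induction. The last assertion is Proposition 2.1 with $C=2$. $\square$

REMARK. The class $\mathcal C$ is stable under direct and free products. Theorem 2 thus covers every direct product of finitely many finitely generated free groups. Graphs without edges give a new proof of the theorem of Xie and Zhang [15].

## 5. The case of Coxeter groups.

5.1. *Half-spaces and the carré du champ.* We have no analogue of the doubles $G_v$ for a general Coxeter group. Its reflections still provide operators which lower the degree, and for $q\ge3$ this is enough.

Say that $G$ has *property* (W) if there are subsets $A_i\subset G\setminus\{e\}$ and elements $o_i\in G$ such that:

(W1) for all $g,h\in G$, the length $|g^{-1}h|$ is the number of indices $i$ for which $A_i$ contains exactly one of $g$ and $h$;

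(W2) $|o_i^{-1}g|\le|g|-1$ for all $g\in A_i$.

This property depends only on the Cayley graph as a pointed metric space. By (W1), the length is conditionally negative. Here are three families of examples.

- *Coxeter groups.* For each reflection $\sigma$, take $A_\sigma=\{g:|\sigma g|<|g|\}$ and $o_\sigma=\sigma$. Condition (W2) holds by definition. Condition (W1) is the classical fact that the distance between two chambers is the number of walls separating them; see [5].
- *Groups whose Cayley graph is median*, that is, the 1-skeleton of a CAT(0) cube complex. Take for the $A_i$ the half-spaces not containing $e$, and for $o_i$ the gate of $e$ in $A_i$. Then $|o_i^{-1}g|=|g|-|o_i|$ on $A_i$.
- *Orientable surface groups of genus $k\ge2$*, with their standard generators. The Cayley graph is the 1-skeleton of the self-dual tiling $\{4k,4k\}$. It is also the Cayley graph of the Coxeter group generated by the reflections in the sides of one tile.

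Assume (W), and for a polynomial $u$ define

$$
D_iu=\sum_{g\in A_i}\hat u(g)\,o_i^{-1}g,\qquad
\Gamma(u)=\tfrac12\big((Nu)^*u+u^*Nu-N(u^*u)\big).
$$

By (W2), $D_i$ lowers the degree. By (W1), each $g$ lies in exactly $|g|$ of the sets $A_i$, and $\frac12(|g|+|h|-|g^{-1}h|)$ is the number of sets containing both $g$ and $h$. Hence

$$
\Gamma(u)=\sum_{g,h}\frac{|g|+|h|-|g^{-1}h|}2\;\overline{\hat u(g)}\,\hat u(h)\,g^{-1}h=\sum_i|D_iu|^2, \tag{18}
$$

and the last sum is finite. We define $\Gamma$ on $M_2(\mathbb C[G])$ by the same formula in terms of $N$.

LEMMA 5.1. *If $U\in M_2(\mathbb C[G])$ is self-adjoint and $F$ is a real $C^1$ function with convex derivative, then*

$$
\tau\big(F(U)\,NU\big)\le\tau\big(F'(U)\,\Gamma(U)\big).
$$

PROOF. Put $h=F'$. By convexity, $F^{[1]}(x,y)\le\frac12(h(x)+h(y))$. Therefore

$$
\begin{aligned}
\big(F(x)-F(y)\big)(x-y)&\le\tfrac12\big(h(x)+h(y)\big)(x-y)^2\\
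&=\big(xh(x)-yh(y)\big)(x-y)-\tfrac12\big(h(x)-h(y)\big)(x^2-y^2).
\end{aligned}
$$

Integrate this against $\mu_t/(2t)$, use (5), and let $t\to0$. Since $U$ and $U^2$ have polynomial entries, the limits exist, and we get

$$
\tau\big(F(U)NU\big)\le\tau\big(Uh(U)\,NU\big)-\tfrac12\tau\big(h(U)\,N(U^2)\big)=\tau\big(h(U)\Gamma(U)\big).\qquad\square
$$

5.2. *The hypercontractive estimates.* The induction on the degree now applies directly to the $L^q$ norm.

THEOREM 3. *Let $G$ have property* (W)*; for instance, let $G$ be any finitely generated Coxeter group.*

(i) *For every real $q\ge3$ and every polynomial $u$,*

$$
\|u\|_q^2\le\sum_g(q-1)^{|g|}\,|\hat u(g)|^2. \tag{19}
$$

(ii) *If $p\in(1,3/2]\cup\{2\}$ and $q\in\{2\}\cup[3,\infty)$, then $t_{p,q}=T(p,q)$.*

(iii) *For all $1<p\le q<\infty$,*

$$
T(p,q)\le t_{p,q}\le\tfrac32(\log2)\,T(p,q)\le1.04\,T(p,q).
$$

PROOF. (i) Inequality (19) is an equality in degree $0$. Let $u$ have degree $n\ge1$, and assume (19) in lower degrees.

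The function $F(x)=x|x|^{q-2}$ has derivative $(q-1)|x|^{q-2}$, which is convex because $q\ge3$. With the notation (4), Lemma 5.1 and Hölder's inequality give

$$
-\frac d{dt}\|U_t\|_q^2=2\,\|U_t\|_q^{2-q}\,\tau\big(F(U_t)NU_t\big)\le2(q-1)\,\|\Gamma(U_t)\|_{q/2}.
$$

Now $\Gamma(U_t)=\operatorname{diag}(\Gamma(u_t^*),\Gamma(u_t))$, so its norm is at most the larger of the norms of the two entries. By (18), the induction hypothesis and (W2),

$$
\|\Gamma(u_t)\|_{q/2}\le\sum_i\|D_iu_t\|_q^2\le\sum_g|g|\,(q-1)^{|g|-1}e^{-2t|g|}\,|\hat u(g)|^2 .
$$

The same bound holds for $u_t^*$. Integrating in $t$, we find

$$
\|u\|_q^2-|\hat u(e)|^2\le\sum_{g\ne e}(q-1)^{|g|}\,|\hat u(g)|^2,
$$

which is (19).

(ii) Inequality (19) says that $P_{T(2,q)}$ is a contraction from $L^2$ to $L^q$ when $q\ge3$. By duality, $P_{T(p,2)}$ is a contraction from $L^p$ to $L^2$ when $p\le3/2$. Both statements are trivial for the exponent $2$. Since $T(p,2)+T(2,q)=T(p,q)$, composing the two maps gives $t_{p,q}\le T(p,q)$. The reverse inequality is in Proposition 2.1.

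(iii) Interpolate by the complex method between Parseval's identity and (19) with $q=3$. For $0\le\theta\le1$, this gives

$$
\|u\|_{6/(3-\theta)}^2\le\sum_g2^{\theta|g|}\,|\hat u(g)|^2,
$$

with equality at $\theta=0$. The derivative of $q\mapsto\|u\|_q^2$ at $q=2$ is $\frac12\operatorname{Ent}(|u|^2)$. Comparing the derivatives of the two sides at $\theta=0$, we obtain

$$
\operatorname{Ent}(|u|^2)\le3(\log2)\,\mathcal E(u).
$$

Proposition 2.1, with $C=3\log2$, completes the proof. $\square$

## References

[1] Ball, K., Carlen, E. A. and Lieb, E. H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. *Invent. Math.* **115** 463–482.

[2] Bestvina, M., Kleiner, B. and Sageev, M. (2008). The asymptotic geometry of right-angled Artin groups, I. *Geom. Topol.* **12** 1653–1699.

[3] Biane, P. (1997). Free hypercontractivity. *Comm. Math. Phys.* **184** 457–474.

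[4] Bonami, A. (1970). Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* **20** 335–402.

[5] Bożejko, M., Januszkiewicz, T. and Spatzier, R. J. (1988). Infinite Coxeter groups do not have Kazhdan's property. *J. Operator Theory* **19** 63–67.

[6] Cipriani, F. and Sauvageot, J.-L. (2003). Derivations as square roots of Dirichlet forms. *J. Funct. Anal.* **201** 78–120.

[7] Gallardo, L. and Yor, M. (2006). A chaotic representation property of the multidimensional Dunkl processes. *Ann. Probab.* **34** 1530–1549.

[8] Gross, L. (1975). Hypercontractivity and logarithmic Sobolev inequalities for the Clifford–Dirichlet form. *Duke Math. J.* **42** 383–396.

[9] Junge, M., Palazuelos, C., Parcet, J. and Perrin, M. (2017). Hypercontractivity in group von Neumann algebras. *Mem. Amer. Math. Soc.* **249**. Statements are numbered as in arXiv:1304.5789.

[10] Junge, M., Palazuelos, C., Parcet, J., Perrin, M. and Ricard, É. (2015). Hypercontractivity for free products. *Ann. Sci. Éc. Norm. Supér.* **48** 861–889.

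[11] Junge, M. and Zeng, Q. (2015). Ultraproduct methods for mixed $q$-Gaussian algebras. Preprint.

[12] Kosaki, H. (1986). Relative entropy of states: a variational expression. *J. Operator Theory* **16** 335–348.

[13] Ricard, É. and Xu, Q. (2016). A noncommutative martingale convexity inequality. *Ann. Probab.* **44** 867–882.

[14] Weissler, F. B. (1980). Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. *J. Funct. Anal.* **37** 218–234.

[15] Xie, X. and Zhang, H. (2026). Sharp hypercontractivity for free group von Neumann algebras. arXiv:2606.03423.

[16] Xie, X. and Zhang, H. (2026). Sharp log-Sobolev inequalities and quartic stability on finite cyclic groups. arXiv:2606.02847.

[17] Yao, G. (2026). A complete solution of optimal hypercontractivity and log-Sobolev inequalities on cyclic groups $\mathbb Z_n$ for $n\ge4$. arXiv:2605.30867.

[18] Yao, G. (2026). Sharp logarithmic Sobolev inequalities on free groups by variational comparison. arXiv:2609.17303.

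[19] Yao, G. (2026). Sharp quantum logarithmic Sobolev inequalities via group gradings. arXiv:2610.25180.
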